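\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newtheorem{thm}{}[section]
\title{Excluding a series-parallel graph from a general graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Codsi, Divoux, Seymour and Yepremyan recently described the series-parallel graphs that exclude a given series-parallel graph $H$ as a minor. We describe all graphs that exclude $H$. Every such graph can be reduced to forests in $O(|V(H)|)$ rounds. In each round, every block undergoes one of four operations: deleting the adhesions of a path-decomposition with small adhesions, deleting the vertices of a ``face'', or splitting along 2-separations arranged in an outerplanar pattern or in the dual pattern. Conversely, boundedly many rounds exclude some series-parallel graph. For the universal series-parallel graphs, our bound on the number of rounds is best possible up to a constant factor. With fewer operations, we obtain similar theorems for excluding an outerplanar graph, or the dual of one, from a general graph.
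\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise, and parallel edges created by contraction or gluing are merged. If $(T,(W_t:t\in V(T)))$ is a tree-decomposition, the sets $W_t$ are its {\em bags}, and the {\em adhesion} at $st\in E(T)$ is $W_s\cap W_t$. The {\em torso} at $t$ is obtained from $G[W_t]$ by making a clique of the adhesion at each edge incident with $t$. A graph is {\em series-parallel} if its tree-width is at most two.

We begin with two theorems of Robertson and Seymour~\cite{GM1,GM5}.

\begin{thm}\label{RS}
The graphs excluding a fixed forest as a minor have bounded path-width, and the graphs excluding a fixed planar graph as a minor have bounded tree-width.
\end{thm}

Both have converses: bounded path-width excludes some forest, and bounded tree-width excludes some planar graph. Chudnovsky, Codsi, Divoux, Seymour and Yepremyan~\cite{CCDSY} call such results {\em rough structure theorems}, and ask for one for the series-parallel graphs, which lie between the forests and the planar graphs. Their main result deals with host graphs that are themselves series-parallel. (The {\em innerplanar} graphs are the minors of planar duals of outerplanar graphs.)

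\begin{thm}\label{old}
If $H$ is series-parallel, then the two-connected series-parallel graphs with no $H$ minor have tree-decompositions of bounded height, with all adhesions of size two, in which all torsos are outerplanar or innerplanar.
\end{thm}

They prove similar results for three-connected hosts of tree-width three, and for series-parallel hosts when $H$ is outerplanar or innerplanar. They also announce a solution for general hosts, to appear in a later paper. That solution is not stated in~\cite{CCDSY}, and we have not seen it, so we cannot compare it with ours.

In this paper we make no assumption about the host, and we obtain polynomial bounds. The form of the conclusion has to change. Indeed, let $H$ be two-connected and let $Q$ be any connected graph with no $H$ minor. By~\cite[14.1]{CCDSY}, one can glue copies of $Q$ at cutvertices so that every tree-decomposition of given height and adhesion size has a torso with a $Q$ minor. So the torsos would be no simpler than the graphs being described. Our structure is recursive instead. (For series-parallel hosts, \ref{old} remains more explicit, and it is not formally a special case of our theorem.)

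Recursions that alternate between deleting vertices and passing to blocks were used by Huynh, Joret, Micek, Seweryn and Wollan~\cite{ladder} to exclude a ladder, and were generalized by Rambaud~\cite{rambaud} to exclude grids of bounded height. Excluding an apex-forest is characterized in~\cite{layered}. Excluding both an apex-forest and an outerplanar graph from a two-connected graph bounds its path-width~\cite{DT,HJMW}.

\section{Statement of results}

Let $p\ge 1$ be an integer. A set $Z\subseteq V(G)$ is {\em $p$-linear} if $G$ has a path-decomposition in which all adhesions have size at most $p$ and every vertex of $Z$ belongs to an adhesion. The bags may be arbitrarily large. (This is a variant of the path-width of a vertex subset, from~\cite{HLMR}; see also~\cite{torso}.) Every set $Z$ with $|Z|\le p$ is $p$-linear: use the bags $V(G)$ and $Z$.

A set $Z\subseteq V(G)$ is {\em cofacial} if it has a cyclic order such that, for all distinct $z_1,z_2,z_3,z_4\in Z$ in that order, every $z_1$--$z_3$ path meets every $z_2$--$z_4$ path. By~\cite{GM9}, this says that $G$ can be drawn in a disc with $Z$ on the boundary, up to separations of order at most three.

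Now take a tree-decomposition with all adhesions of size at most two. The {\em marked torso} at $t$ is the multigraph obtained from $G[W_t]$ as follows: for each edge of $T$ incident with $t$ whose adhesion is a pair $\{u,v\}$, delete the edge $uv$ of $G$ if there is one, and add a new {\em virtual} edge $uv$. The decomposition is
\begin{itemize}
\item {\em inner} if no cycle of a marked torso contains three virtual edges;
\item {\em outer} if no bond of a marked torso contains three virtual edges, that is, no marked torso has two disjoint connected subgraphs joined by three virtual edges.
\end{itemize}
For instance, the bounded regions of a two-connected outerplanar drawing give an outer decomposition; inner decompositions are the dual notion.

Each of the following operations {\em reduces} $G$ to one or more {\em pieces}.
\begin{itemize}
\item[(L)] Delete a $p$-linear set.
\item[(F)] Delete a cofacial set.
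\item[(I)] Pass to the torsos of an inner decomposition.
\item[(O)] Pass to the torsos of an outer decomposition.
\end{itemize}
A {\em block} means a maximal two-connected subgraph. Let $\mathcal D_0$ be the class of forests, and let $\mathcal D_{m+1}$ be the class of graphs each of whose blocks can be reduced, by one operation, to pieces in $\mathcal D_m$. The {\em $p$-depth} $\delta_p(G)$ is the least $m$ with $G\in\mathcal D_m$. Our main result is:

\begin{thm}\label{main}
For every series-parallel graph $H$ with $h$ vertices, there exist $p=O(h^{10})$ and $m=O(h)$ such that every graph with no $H$ minor has $p$-depth at most $m$.
\end{thm}

For a sharper statement we use the universal graphs of~\cite{CCDSY}. A {\em 2-rooted graph} $(G,a,b)$ has two distinct roots $a,b$, and its {\em reverse} is $(G,b,a)$. In a {\em rooted minor}, the branch set of each root must contain the corresponding root. The {\em series connection} of two 2-rooted graphs identifies the second root of the first with the first root of the second, and keeps the other two as roots. Their {\em parallel connection} identifies corresponding roots. The {\em right-legging} of a 2-rooted graph is its series connection with an edge.

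Let $\SP_1=\OP_1=\IP_1$ be an edge rooted at its ends, and continue as follows.
\begin{center}
\begin{tabular}{l|l|l}
& $d$ odd & $d$ even\\ \hline
$\SP_{d+1}$ & two copies of $\SP_d$ in series & two copies of $\SP_d$ in parallel\\
$\OP_{d+1}$ & two copies of $\OP_d$ in series & $\OP_d$ and an edge in parallel\\
$\IP_{d+1}$ & the right-legging of $\IP_d$ & $\IP_d$ and its reverse in parallel
\end{tabular}
\end{center}
The minors of these three sequences are the series-parallel, outerplanar and innerplanar graphs respectively~\cite{CCDSY}. Throughout, $c=300000$; we have not tried to optimize it.

\begin{thm}\label{SP}
If $G$ has tree-width less than $p$ and no $\SP_d$ minor, then $\delta_p(G)<cd$.
\end{thm}

This implies \ref{main}. For $d$ odd, $\SP_{d+2}$ arises from $\SP_d$ by replacing each edge by a four-cycle. Hence, by induction, every 2-tree with $h$ vertices is a minor of $\SP_{2h}$, and so $H$ is too. Also, $H$ is a minor of a grid of side $O(h)$~\cite{RST}, so graphs with no $H$ minor have tree-width $O(h^{10})$ by~\cite{CT}.

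The next result is the converse, and the one after it shows that the bound $cd$ has the right order, however large we allow $p$ to be.

\begin{thm}\label{conv}
A graph of $p$-depth at most $m$ has no $\SP_{24p(m+1)}$ minor.
\end{thm}

\begin{thm}\label{tight}
For all $p,m\ge1$ there is a graph with no $\SP_{48m}$ minor and with $p$-depth at least $m$.
\end{thm}

Finally, define $\delta_p^{\rm LI}$ and $\delta_p^{\rm LFO}$ like $\delta_p$, but permitting only the operations named. We obtain rough structure theorems in general graphs for the other two families.

\begin{thm}\label{OP}
If $G$ has tree-width less than $p$ and no $\OP_d$ minor, then $\delta^{\rm LI}_p(G)<cd$. Conversely, for all $p,m$, some outerplanar graph is a minor of no graph $G$ with $\delta^{\rm LI}_p(G)\le m$.
\end{thm}

\begin{thm}\label{IP}
If $G$ has tree-width less than $p$ and no $\IP_d$ minor, then $\delta^{\rm LFO}_p(G)<cd$. Conversely, for all $p,m$, some innerplanar graph is a minor of no graph $G$ with $\delta^{\rm LFO}_p(G)\le m$.
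\end{thm}

As in~\cite{CCDSY}, we build the minor one doubling at a time. We show that a two-connected graph of large depth contains two graphs of nearly the same depth in series, and two in parallel, between any two given vertices. The first assertion needs only (L) and (I), and the second only (L), (F) and (O).

\section{Depth and minors}

Fix $p$, and fix a set of {\em permitted} operations that includes (L). We write $\delta$ for the corresponding depth. For $j\ge1$, a graph is {\em $j$-deep} if it is two-connected and has depth at least $j$. The letter $j$ always denotes a positive integer.

\begin{thm}\label{restrict}
Suppose that an operation reduces $G$ to certain pieces, and $J$ is a minor of $G$. Then an operation of the same type reduces $J$ to minors of those pieces.
\end{thm}
\Proof
Let $B_v\;(v\in V(J))$ be the branch sets, and for $W\subseteq V(G)$ let $W'=\{v:B_v\cap W\ne\emptyset\}$. Replacing each bag $W$ by $W'$ turns a tree-decomposition of $G$ into one of $J$, and replaces each adhesion $A$ by $A'$. So if $Z$ is $p$-linear then so is $Z'$. If $Z$ is cofacial then so is $Z'$, ordered by choosing a vertex of $Z\cap B_v$ for each $v\in Z'$. In both cases $J\setminus Z'$ is a minor of $G\setminus Z$.

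Now suppose that all adhesions have size at most two. The non-empty sets $B_v\cap W_t$ are connected in the marked torso of $G$ at $t$. They show that the marked torso of $J$ at $t$ is a minor of it, with each virtual edge represented by the virtual edge coming from the same edge of $T$. So an inner or outer decomposition remains so. This proves \ref{restrict}.\bbox

We use the following consequences without reference. Depth does not increase under taking minors, by induction, since each block of a minor of $G$ is a minor of a block of $G$. A graph of depth at least $j$ has a $j$-deep subgraph. If a permitted operation reduces $G$, two-connected or not, then some piece has depth at least $\delta(G)-1$.

\section{Avoiding deep subgraphs}

From here to the end of Section~\ref{sec:proof}, all graphs whose depth we consider have tree-width less than $p$. A path {\em between} two sets or subgraphs is always taken minimal, so that it has only one vertex in each. We write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$.

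Our first lemma is similar in spirit to the method of~\cite{GJNW} for finding binary trees.

\begin{thm}\label{branch}
Let $G$ be connected with $\delta(G)\ge j+2$, and let $a\in V(G)$. Then there are pairwise disjoint connected subgraphs $T,M_1,M_2$, with $a\in V(T)$, such that each $M_i$ has depth at least $j$ and has a neighbour in $T$.
\end{thm}
\Proof
Call a subgraph {\em heavy} if it is connected and has depth at least $j$. Say that $M$ {\em shields} $M'$ if every path from $a$ to $M'$ meets $M$. Suppose the result is false. Then of any two disjoint heavy subgraphs not containing $a$, one shields the other.

Call $D\subseteq V(G)\setminus\{a\}$ {\em good} if $G[D]$ is heavy, $G\setminus D$ is connected, and $|N(D)|\le p$. Take a maximal chain $D_1\supsetneq\dots\supsetneq D_n$ of good sets, possibly with $n=0$. Put $D_0=V(G)\setminus\{a\}$ and $D_{n+1}=\emptyset$. For $0\le i\le n$ let $G_i=G[D_i\setminus(D_{i+1}\cup N(D_{i+1}))]$.

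\step{1}{For each $i$, some set of at most $p$ vertices meets every heavy subgraph of $G_i$.}
Suppose not, and take a tree-decomposition of $G$ of width less than $p$. By the Helly property of subtrees, there are heavy $M_1,M_2\subseteq G_i$ such that no bag meets both. So some adhesion $W$ is disjoint from both and separates them. We may assume that $M_1$ shields $M_2$. Let $C$ be the component of $G\setminus W$ containing $M_2$. It is disjoint from $M_1$, so $M_1$ shields $C$, and $a\notin V(C)$. Let $B$ be the component of $G\setminus V(C)$ containing $a$, and let $D=V(G)\setminus V(B)$. Then $G[D]$ is connected and contains $M_2$, and $N(D)\subseteq W$; so $D$ is good.

Since $M_1$ shields $C$, we have $M_1\subseteq B$. The connected graph $G\setminus D_i$ contains $a$ and misses $M_1$, so it misses $C$ and lies in $B$. Thus $D\subsetneq D_i$. If $i<n$, then $G[D_{i+1}]$ does not shield $M_2$, because $G\setminus D_{i+1}$ is connected. So $M_2$ shields $G[D_{i+1}]$, and $B$ misses $D_{i+1}$. Thus $D_{i+1}\subsetneq D$, and this also holds if $i=n$. This contradicts the maximality of the chain, and so proves (1).

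\medskip
By (1), $\delta(G_i)\le j$ for each $i$. The set $\{a\}$, followed by the sets $(D_i\cup N(D_i))\setminus D_{i+1}$ for $0\le i\le n$, is a path-decomposition with adhesions $N(D_0),\dots,N(D_n)$. After deleting these adhesions, every component lies in some $G_i$. Hence $\delta(G)\le j+1$, a contradiction. This proves \ref{branch}.\bbox

In particular, every graph of depth at least $j+2$ has two disjoint $j$-deep subgraphs.

\begin{thm}\label{four}
Let $K$ be connected with $\delta(K)\ge j+4$. Then $K$ has four $j$-deep subgraphs with the following property. In every connected graph containing $K$, any three vertices belong to a connected subgraph that is disjoint from one of the four.
\end{thm}
\Proof
Apply \ref{branch} to $K$ with $j+2$ in place of $j$. Then apply it to each $M_i$, starting from a vertex with a neighbour in $T$. We obtain a connected subgraph $T'$ and four connected subgraphs of depth at least $j$, all five pairwise disjoint, such that each of the four has a neighbour in $T'$. Join each of the three given vertices by a minimal path to the union of the five. These paths meet at most three of the four; so the paths, those three and $T'$ lie in a connected subgraph missing the fourth. Finally, replace each of the four by a $j$-deep subgraph. This proves \ref{four}.\bbox

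\begin{thm}\label{list}
Let $K\subseteq G$ with $\delta(K)\ge j+4k$. Then there is a list of $4^k$ $j$-deep subgraphs of $K$ with the following property. For all $X,Y\subseteq V(G)$, if there are $k$ disjoint paths between $X$ and $Y$, then there are $k$ such paths whose union misses a member of the list.
\end{thm}
\Proof
We use induction on $k$, the case $k=0$ being trivial. Take the list for $k-1$ and $j+4$, and replace each member by the four subgraphs given by \ref{four}. Given $X,Y$, there are $k-1$ disjoint paths between them missing some member $K'$ of the old list. View them as a flow with unit vertex capacities. This flow is not maximum, so it has an augmenting path. If that path meets $K'$, replace the portion between its first and last vertices in $K'$ by a path of $K'$ that misses one of the four subgraphs of $K'$. Since $K'$ carries no flow, we still have an augmenting path, and augmenting gives the result. This proves \ref{list}.\bbox

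A subgraph $M$ is {\em 3-linked} to a set $X$ if there are three disjoint paths between $X$ and $M$. A two-connected subgraph $K$ is {\em $s$-tied} to $X$ if $\delta(K)>s$ and every $(\delta(K)-s)$-deep subgraph of $K$ is 3-linked to $X$.

\begin{thm}\label{tied}
Let $K,L$ be disjoint subgraphs of $G$, where $K$ is $64s$-tied to $X$ for some $s\ge1$, and $\delta(L)\ge j+12$. Then there exist a $j$-deep $M\subseteq L$, and $K'\subseteq K$ with $\delta(K')\ge\delta(K)-63s$, such that $K'$ is $s$-tied to $X$ in $G\setminus V(M)$.
\end{thm}
\Proof
Let $M_1,\dots,M_{64}$ be the list given by \ref{list} for $L$, with $k=3$. Suppose the result is false, and let $K_0=K$. For $i=1,\dots,64$ in turn, $K_{i-1}$ is not $s$-tied to $X$ in $G\setminus V(M_i)$. So it has a $(\delta(K)-is)$-deep subgraph $K_i$ that is not 3-linked to $X$ in $G\setminus V(M_i)$. But $K_{64}$ is 3-linked to $X$ in $G$, and hence in $G\setminus V(M_i)$ for some $i$. Since $K_{64}\subseteq K_i$, this is a contradiction. This proves \ref{tied}.\bbox

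\section{Faces}

We need the two paths theorem of Seymour~\cite{seymour} and Thomassen~\cite{thomassen}:

\begin{thm}\label{twopaths}
Let $s_1,s_2,s_3,s_4$ be distinct vertices of a graph $G$, such that every $s_1$--$s_3$ path meets every $s_2$--$s_4$ path. Then there is a set $R\subseteq V(G)$ containing them, such that every component of $G\setminus R$ has at most three neighbours in $R$, and the graph obtained from $G[R]$ by making each of these neighbourhoods a clique can be drawn in a disc with $s_1,s_2,s_3,s_4$ on the boundary in order.
\end{thm}

In this section, $X=\{x_1,x_2,x_3\}$ is a set of three vertices. A vertex or connected subgraph $M$ is {\em peripheral} if every $x_1$--$x_3$ path meets every connected subgraph that contains both $x_2$ and $M$. We will use the following observation.
\begin{itemize}
\item[($*$)] If $P_1,P_2,P_3$ are disjoint paths between $X$ and a connected subgraph $M$, with $x_i\in V(P_i)$, then no vertex of $P_2$ outside $M$ is peripheral.
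\end{itemize}
This holds because $P_1\cup M\cup P_3$ includes an $x_1$--$x_3$ path.

\begin{thm}\label{face}
Suppose that $G\setminus\{x_2\}$ has an $x_1$--$x_3$ path. Then there is a cofacial set $Z$ of peripheral vertices such that:
\begin{itemize}
\item[\rm(a)] every peripheral vertex not in $Z$ lies in a component of $G\setminus Z$ that misses $X$ and has at most two neighbours; and
\item[\rm(b)] if $M\subseteq G\setminus Z$ is two-connected, peripheral and 3-linked to $X$, then there is a set $A$ disjoint from $Z\cup X$, with $G[A]$ connected and $N(A)=\{u,t,v\}$ of size three, such that $u,v\in Z$ and $V(M)\subseteq A\cup\{t\}$.
\end{itemize}
\end{thm}
\Proof
Obtain $G^+$ by adding a vertex $\infty$ adjacent to all peripheral vertices. In $G^+$, every $x_1$--$x_3$ path meets every $x_2$--$\infty$ path. Apply \ref{twopaths} to $x_1,x_2,x_3,\infty$, and let $R$ and $G^*$ be the resulting set and plane graph. Call the components of $G^+\setminus R$ {\em cells}. Disjoint paths of $G$ with ends in $R$ yield disjoint paths of $G^*\setminus\{\infty\}$ with the same ends, by omitting their vertices outside $R$.

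Let $Z$ be the set of neighbours of $\infty$ in $G^*$. By planarity, the members of $Z$ are peripheral, and $Z$ is cofacial, with the cyclic order of the edges at $\infty$. Every peripheral vertex in $R$ belongs to $Z$. A peripheral vertex outside $R$ lies in a cell that has $\infty$ as a neighbour, and the at most two other neighbours of this cell lie in $Z$. This gives (a).

Choose an $x_1$--$x_3$ path $Q$ of $G^*\setminus\{x_2,\infty\}$ such that the part of the disc on the $\infty$ side of $Q$ is minimal. No other such path enters the interior of that part, since otherwise we could reroute $Q$. Hence each such path meets every path of $G^*\setminus\{\infty\}$ from $x_2$ to $Q$. So all vertices of $Q$ are peripheral in $G$, and $V(Q)\subseteq Z$. Let $U$ consist of $V(Q)$ and the vertex sets of all cells with at least two neighbours in $Q$. Then $G[U]$ is connected and contains $x_1,x_3$. Each of these cells has at most one neighbour outside $Z$.

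Let $M$ be as in (b), with paths $P_1,P_2,P_3$ as in ($*$). Suppose that $M$ misses $U$. By ($*$), $P_2$ misses $Z$. It cannot pass through a cell with at most one neighbour outside $Z$, and so it misses $U$. But then $M$ is not peripheral, a contradiction. So $M$ meets one of the cells included in $U$; let $A$ be its vertex set. As $M$ is two-connected and misses $Z$, it lies in $A$ together with at most one vertex, the neighbour of $A$ outside $Z$. As $M$ is 3-linked to $X$, the set $A$ has three neighbours in $G$. This gives (b), and so proves \ref{face}.\bbox

The next result is the only place where we apply (F).

\begin{thm}\label{cross}
Suppose that {\rm(F)} is permitted, and $K$ is $71$-tied to $X$ in $G$. Then some $(\delta(K)-71)$-deep subgraph of $K$ is not peripheral.
\end{thm}
\Proof
Let $j=\delta(K)-71$, and suppose that all $j$-deep subgraphs of $K$ are peripheral. Since $K$ is two-connected and 3-linked to $X$, we can apply \ref{face}; let $Z$ be the resulting set. There is a $(j+70)$-deep $K_1\subseteq K\setminus Z$. It is 3-linked to $X$, so by \ref{face}(a) it contains no peripheral vertex.

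\step{1}{There exist a set $A$ disjoint from $X$, with $G[A]$ connected and $N(A)=\{u,t,v\}$ of size three, and a $(j+4)$-deep subgraph $K_4\subseteq K$ with $V(K_4)\subseteq A\cup\{t\}$, such that $u$ is not peripheral, and there are three disjoint paths missing $A$ that join $x_2$ to $t$ and $\{x_1,x_3\}$ to $\{u,v\}$.}
By \ref{branch}, $K_1$ has disjoint $(j+68)$-deep subgraphs $K_2,L$, and $K_2$ is $64$-tied to $X$. By \ref{tied} with $s=1$, there exist a $j$-deep $M\subseteq L$ and a $(j+5)$-deep $K_3\subseteq K_2$ that is 1-tied to $X$ in $G\setminus V(M)$. In particular, $M$ misses $X$.

Let $G'$ be obtained by contracting $M$ to a vertex $z$. Apply \ref{face} to $G'$, and let $Z'$ be the resulting set. Since $M$ is peripheral in $G$, the vertex $z$ is peripheral in $G'$. Since $M$ is 3-linked to $X$ in $G$, \ref{face}(a) implies that $z\in Z'$. Choose a $(\delta(K_3)-1)$-deep $K_4\subseteq K_3\setminus Z'$. It is 3-linked to $X$ in $G'\setminus\{z\}$, and it is peripheral in $G$, and hence in $G'$. Let $A,u,t,v$ be as in \ref{face}(b), applied to $K_4$ in $G'$.

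Take three disjoint paths of $G'\setminus\{z\}$ between $X$ and $K_4$. Each contains exactly one of $u,t,v$, and so $z\notin A\cup\{u,t,v\}$. Thus $N(A)=\{u,t,v\}$ in $G$ as well. Since $u,v$ are peripheral in $G'$ and not in $K_4$, ($*$) shows that the path from $x_2$ contains $t$. Initial segments of the three paths are as required. Finally, the two-connected graph $K_1$ meets $A$, and also contains $M$, which misses $A\cup N(A)$. So $K_1$ contains at least two of $u,t,v$, and we may assume it contains $u$. Then $u$ is not peripheral in $G$. This proves (1).

\step{2}{There exist a $j$-deep $M'\subseteq K$ with $V(M')\subseteq A$, and two disjoint paths of $G[A\cup N(A)]$, one from $u$ to $M'$, and the other joining $t,v$ and missing $M'$.}
By \ref{four}, there is a connected subgraph $S$ of $G[A\cup N(A)]$ that contains $u,t,v$ and misses some $j$-deep $M'\subseteq K_4$. Thus $V(M')\subseteq A$. Since $M'$ is 3-linked to $X$, there are disjoint paths $L_u,L_t,L_v$ of $G[A\cup N(A)]$ from $u,t,v$ to $M'$. Take a path of $S$ between $L_v$ and $L_u\cup L_t$. If it ends in $L_u$, we obtain a $u$--$v$ path missing $L_t\cup M'$. Together with the three paths of (1), this shows that $M'$ is not peripheral, a contradiction. So it ends in $L_t$, and we obtain a $t$--$v$ path missing $L_u\cup M'$. This proves (2).

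\medskip
Since $u$ is not peripheral, there is an $x_1$--$x_3$ path $P$ disjoint from an $x_2$--$u$ path $P'$. If $P$ misses $A$, then $G[V(P')\cup A]$ is connected, misses $P$, and contains $x_2$ and $M'$. Otherwise $P$ passes through $A$ once, between $t$ and $v$, and $P'$ misses $A$. In that case replace this portion of $P$ by the $t$--$v$ path of (2), and extend $P'$ by the other path of (2). In both cases $M'$ is not peripheral, a contradiction. This proves \ref{cross}.\bbox

\section{Two-separations}

We say that $(G,a,b)$ has a {\em $j$-series pair} if it has a rooted minor that is the series connection of two 2-rooted $j$-deep graphs. A {\em $j$-parallel pair} is defined similarly. We call $(G,a,b)$ {\em $j$-firm} if $G+ab$ is two-connected and every $j$-deep subgraph of $G$ is 3-linked to every set $X\supseteq\{a,b\}$ with $|X|\ge3$.

\begin{thm}\label{firm}
Let $G$ be two-connected with $\delta(G)\ge j+2$, and let $a,b\in V(G)$ be distinct. Suppose that either {\rm(I)} is permitted and $(G,a,b)$ has no $j$-series pair, or {\rm(O)} is permitted and $(G,a,b)$ has no $j$-parallel pair. Then $(G,a,b)$ has a $j$-firm rooted minor of depth at least $\delta(G)-2$.
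\end{thm}
\Proof
For an edge $e$ of a rooted tree-decomposition, let $A_e$ be the union of the bags on the side of $e$ away from the root. Choose a rooted tree-decomposition of $G$, with as many edges as possible, such that:
\begin{itemize}
\item $a,b$ belong to the root bag, and all adhesions have size two;
\item $\delta(G[A_e])\ge j$ for each edge $e$; and
\item the sets $A_e$ are different from each other and from $V(G)$.
\end{itemize}
(The one-bag decomposition satisfies these conditions.)

Consider a node $t$, with marked torso $H$; this is two-connected if $|W_t|\ge3$. If $t$ is the root, let $(a',b')=(a,b)$ and $H^-=H$. Otherwise let $\{a',b'\}$ be the adhesion at the edge joining $t$ to its parent, named so that there are disjoint $a$--$a'$ and $b$--$b'$ paths, and obtain $H^-$ from $H$ by deleting the corresponding virtual edge.

Each virtual edge $uv$ of $H^-$ comes from an edge $f$ joining $t$ to a child. Since $G$ is two-connected, $G[A_f]$ contains a $u$--$v$ path, and also contains two disjoint paths between $\{u,v\}$ and a $j$-deep subgraph. Hence we obtain a rooted minor of $(G,a,b)$ from $(H^-,a',b')$ whenever we replace each virtual edge either by an ordinary edge or by a suitable 2-rooted $j$-deep graph.

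\step{1}{If there is no $j$-series pair, the decomposition is inner; and if there is no $j$-parallel pair, it is outer.}
Suppose that a cycle $C$ of $H$ contains three virtual edges. If $C\not\subseteq H^-$, then $C$ includes an $a'$--$b'$ path of $H^-$ with two virtual edges. If $C\subseteq H^-$, take two disjoint paths between $\{a',b'\}$ and $C$. One of the two arcs of $C$ between their ends contains two virtual edges, and again we have such a path. This path gives a $j$-series pair.

Now suppose that $W_t$ has a partition into sets $U,V$, each connected in $H$, that are joined by three virtual edges. We claim there is a partition into two sets, connected in $H^-$, one containing $a'$ and the other $b'$, that are joined by two virtual edges of $H^-$. This is clear unless, say, $a',b'\in U$. In that case two-connectivity gives paths from $a'$ and $b'$ to $V$, disjoint outside $V$. Grow their portions in $U$ to a partition of $U$ into sets $U_1\ni a'$ and $U_2\ni b'$, each connected in $H^-$ and each with a neighbour in $V$. Some $U_i$ is incident with two of the three virtual edges, and then $U_i$ and $W_t\setminus U_i$ satisfy the claim. Such a partition gives a $j$-parallel pair. This proves (1).

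\medskip
By (1), we may choose $t$ whose torso has depth at least $\delta(G)-1$. Let $G'$ be this torso, with the edge $a'b'$ deleted if it is present. Then $\delta(G')\ge\delta(G)-2$, the graph $G'+a'b'$ is two-connected, and $(G',a',b')$ is a rooted minor of $(G,a,b)$.

Suppose it is not $j$-firm. By Menger's theorem, $G'$ has a separation $(A,B)$ of order at most two with $a',b'\in B$, $|B|\ge3$ and $\delta(G'[A])\ge j$. In particular $|A|\ge3$. This is also a separation of the torso, so its order is exactly two. Replace $t$ by a node with bag $B$, together with a new child with bag $A$. Attach the old children whose adhesions lie in $A$ to the new child, and the others to the node with bag $B$. If $e$ is the new edge, then $G[A_e]$ contains $G'[A]$ as a minor. Moreover $A_e\cap W_t=A$, which has size at least three and is not $W_t$; so $A_e$ differs from $V(G)$ and from all the old sets $A_f$. This contradicts the choice of the decomposition, and so proves \ref{firm}.\bbox

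\section{The proof of \ref{SP}}\label{sec:proof}

The series and parallel cases start from the same configuration.

\begin{thm}\label{strands}
Let $(G,a,b)$ be $j$-firm, with $\delta(G)\ge j+c-2$. Then there is a $j$-deep $M\subseteq G$ such that $G_0=G\setminus V(M)$ contains:
\begin{itemize}
\item disjoint paths $P$ from $a$ to $x$ and $Q$ from $b$ to $y$, where $x,y$ are joined to $M$ by two disjoint edges;
\item vertices $a'\in V(P)\setminus\{a\}$ and $b'\in V(Q)\setminus\{b\}$; and
\item a subgraph $K$, disjoint from $P\cup Q$ and with $\delta(K)\ge j+71$, that is $71$-tied in $G_0$ both to $\{a,b,a'\}$ and to $\{a,b,b'\}$.
\end{itemize}
\end{thm}
\Proof
Since $G$ has a cycle, $p\ge3$. By \ref{branch}, $G\setminus\{a,b\}$ has disjoint $(j+c-5)$-deep subgraphs $K_0,L$. There are two disjoint paths between $\{a,b\}$ and $L$, and by \ref{list} we may choose them to miss a $(j+c-13)$-deep $K_1\subseteq K_0$. Let them join $a$ to $a'$ and $b$ to $b'$, and put $X_1=\{a,b,a'\}$ and $X_2=\{a,b,b'\}$. Since $c-13\ge64^2\cdot71$, firmness implies that $K_1$ is $64^2\cdot71$-tied to $X_1$.

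Apply \ref{tied} with $s=64\cdot71$. We obtain a $(j+12)$-deep $M_1\subseteq L$, and $K_2\subseteq K_1$ with $\delta(K_2)\ge j+64\cdot71$ that is $64\cdot71$-tied to $X_1$ in $G\setminus V(M_1)$. By firmness, $K_2$ is $64\cdot71$-tied to $X_2$ in $G$. Apply \ref{tied} to $K_2,M_1,X_2$ with $s=71$. We obtain a $j$-deep $M\subseteq M_1$, and $K\subseteq K_2$ with $\delta(K)\ge\delta(K_2)-63\cdot71$ that is $71$-tied to $X_2$ in $G\setminus V(M)$. By this bound on $\delta(K)$, it is also $71$-tied to $X_1$ in $G\setminus V(M)$. In particular $a',b'\notin V(M)$.

Extend our two paths by two disjoint paths of $L$ between $\{a',b'\}$ and $M$, and delete their last vertices to obtain $P,Q$. This proves \ref{strands}.\bbox

\begin{thm}\label{pairs}
Let $G$ be $(j+c)$-deep, and let $a,b\in V(G)$ be distinct. If {\rm(I)} is permitted, then $(G,a,b)$ has a $j$-series pair. If {\rm(F)} and {\rm(O)} are permitted, then it has a $j$-parallel pair.
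\end{thm}
\Proof
By \ref{firm}, for each assertion it suffices to find the pair in a $j$-firm 2-rooted graph of depth at least $j+c-2$. So we may use the notation of \ref{strands}.

There are three disjoint paths of $G_0$ between $K$ and $P\cup Q$, and we may assume that two of them end in $P$. Then we can travel from $a$ along $P$, through $K$, back to $P$ and on to $x$, through $M$, and along $Q$ to $b$. This gives a $j$-series pair, and proves the first assertion.

For the second, suppose there is no $j$-parallel pair, and let $j'=\delta(K)-71\ge j$.

\step{1}{Let $M'\subseteq K$ be $j'$-deep, and let $P^*$ be an $a$--$x$ path of $G_0$ missing $M'\cup Q$. Then $G_0$ does not contain both a path from $M'$ to $P^*$ missing $Q$, and a path from $M'$ to $Q$ missing $P^*$.}
Suppose it does. As $M'$ is 3-linked to $\{a,b,b'\}$, there are two disjoint paths of $G_0$ between $M'$ and $P^*\cup Q$. We can arrange that one ends in $P^*$ and the other in $Q$. For if both end in $P^*$, say, then follow the given path from $Q$ until it first meets $M'$ or one of the two paths, and use it to replace all or part of one of them. Now contracting $P^*$, $Q$, these two paths, and the edges from $x,y$ to $M$ puts $M'$ and $M$ in parallel, a contradiction. This proves (1).

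\medskip
The conclusion of \ref{strands} is symmetric between $P$ and $Q$, so we may assume that $G_0$ has a path from $K$ to $P$ missing $Q$. By (1), it has no path from $K$ to $Q$ missing $P$. Consequently, each $j'$-deep $M'\subseteq K$ is 3-linked to $V(P)$ in $G_0\setminus V(Q)$. Let $G_1$ be obtained from $G_0$ by contracting $Q$ to a vertex $q$.

\step{2}{$K$ is $71$-tied to $\{a,q,x\}$ in $G_1$.}
Suppose that a set $S$ of at most two vertices separates a $j'$-deep $M'\subseteq K$ from $\{a,q,x\}$ in $G_1$. If $q\notin S$, then $S$ separates $M'$ from $\{a,b,b'\}$ in $G_0$, which is impossible. So $q\in S$. One of the three paths between $M'$ and $P$ in $G_0\setminus V(Q)$ misses $S$. Since $P$ contains at most one vertex of $S$, this path can be continued along $P$ to $a$ or to $x$ avoiding $S$, a contradiction. This proves (2).

\medskip
Apply \ref{cross} to $G_1$, with $(x_1,x_2,x_3)=(a,q,x)$. We obtain a $j'$-deep $M'\subseteq K$ and an $a$--$x$ path $P^*$ of $G_0$ missing $M'\cup Q$, such that some path of $G_0$ from $M'$ to $Q$ misses $P^*$. Also, $M'$ is joined to $a$, and hence to $P^*$, by a path of $G_0$ missing $Q$. This contradicts (1), and so proves \ref{pairs}.\bbox

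The next result implies \ref{SP} and the first statements of \ref{OP} and \ref{IP}.

\begin{thm}\label{rooted}
Let $d\ge1$, let $G$ be $cd$-deep with tree-width less than $p$, and let $a,b\in V(G)$ be distinct. Then $(G,a,b)$ has as a rooted minor:
\begin{itemize}
\item $\SP_d$, if all four operations are permitted;
\item $\OP_d$, if {\rm(L)} and {\rm(I)} are permitted;
\item $\IP_d$, if {\rm(L)}, {\rm(F)} and {\rm(O)} are permitted.
\end{itemize}
\end{thm}
\Proof
We use induction on $d$; the case $d=1$ holds because $G$ is connected. Let $j=cd$, and let $G$ be $(j+c)$-deep. The inductive hypothesis applies to every $j$-deep minor of $G$, with any ordered pair of roots. So \ref{pairs} gives every step from $d$ to $d+1$, except for adding an edge in parallel and for right-legging.

For the first of these, \ref{four} gives an $a$--$b$ path $P$ missing a $j$-deep subgraph $M$. Take two disjoint paths between $M$ and $P$. Contract them, and contract all of $P$ except one edge between their ends. This gives $M$ in parallel with an edge.

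For the second, take a $j$-deep $M\subseteq G\setminus\{a,b\}$, and two disjoint paths between $\{a,b\}$ and $M$. Contract the path from $a$, and all but one edge of the path from $b$. This gives a right-legging of $M$, and so proves \ref{rooted}.\bbox

\section{The converses}

We now drop the assumption on tree-width. As in~\cite[14.1]{CCDSY}, we use graphs made from many copies of a smaller one. Let $Q$ be two-connected, with a marked edge $vw$. We define a {\em gadget} for each operation.
\begin{itemize}
\item[(L)] Take the complete ternary tree of height $2p$, and identify each of its vertices with the vertex $w$ of a new copy of $Q$.
\item[(F)] Do the same at the four vertices of degree two in $K_{2,4}$.
\item[(I)] Take a triangle, and identify each of its edges with the marked edge of a new copy of $Q$ (in either direction).
\item[(O)] Take copies $Q_1,Q_2,Q_3$ of $Q$, with marked edges $vw_1,vw_2,vw_3$, sharing only $v$. Add a vertex $u$ adjacent to $v,w_1,w_2,w_3$.
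\end{itemize}

\begin{thm}\label{gadget}
If $G$ is two-connected and contains the gadget of each permitted operation as a minor, then $\delta(G)>\delta(Q)$.
\end{thm}
\Proof
Some permitted operation reduces $G$ to pieces of smaller depth. By \ref{restrict}, it suffices to show that whenever an operation is applied to its own gadget, some piece contains $Q$. Suppose not.

For (L) and (F), the deleted set meets every copy of $Q$. Contract each copy to a vertex. For (L), the whole vertex set of the ternary tree becomes $p$-linear, so this tree has a path-decomposition with bags of size at most $2p$; but its path-width is $2p$. For (F), the four vertices of degree two in $K_{2,4}$ become cofacial, which they are not.

For (I), some bag $W_t$ includes the triangle. Let the copies of $Q$ be $Q_1,Q_2,Q_3$. None lies within $W_t$, so we may choose a component $C_i$ of $Q_i\setminus W_t$ for each $i$. By two-connectivity, the neighbours of $C_i$ form a pair in $V(Q_i)$, which is the adhesion at an edge of the tree incident with $t$. These three pairs are different. Some cycle of the gadget passes through the three vertices of the triangle and meets each $C_i$. It yields a cycle of the marked torso at $t$ with three virtual edges, a contradiction.

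For (O), choose nodes $t_i$ with $u,v,w_i\in W_{t_i}$, and let $t$ be the node that lies on the paths between each two of $t_1,t_2,t_3$. Then $u,v\in W_t$. If $w_i\notin W_t$, let $e_i$ be the edge incident with $t$ leading towards $t_i$; its adhesion is $\{u,v\}$. If $w_i\in W_t$, then as before a component of $Q_i\setminus W_t$ gives an edge $e_i$ incident with $t$ whose adhesion is a pair in $V(Q_i)$. In that case take two disjoint paths of $Q_i$ between $\{w_i,v\}$ and this pair. The edges $e_1,e_2,e_3$ are distinct. Let $U$ consist of $u$ and the chosen paths that start at the vertices $w_i$, and let $V$ consist of $v$ and the chosen paths that start at $v$. Then $U\cap W_t$ and $V\cap W_t$ are disjoint, connected in the marked torso at $t$, and joined by three virtual edges, a contradiction. This proves \ref{gadget}.\bbox

Let $S_p$ be obtained from the complete 4-ary tree of height $2p+1$, with root $r$, by adding a vertex $z$ adjacent to all its vertices.

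\bigskip
\noindent{\bf Proof of \ref{conv} and \ref{tight}.}\ \
Obtain $Q^*$ from $S_p$ by identifying each edge with the marked edge of a new copy of $Q$, where $w$ is the parent end of each tree edge and $v=z$ on the other edges. Mark the edge $zr$. Then $Q^*$ is two-connected and contains all four gadgets. (For (L), use three children of each vertex for the ternary tree, and the edge to the fourth child for the copy of $Q$.) Let $Q^{(0)}$ be a triangle and $Q^{(m+1)}=(Q^{(m)})^*$. By \ref{gadget}, $\delta_p(Q^{(m)})\ge m+1$.

For $d$ odd, the series or parallel connection of two rooted minors of $\SP_d$ is a rooted minor of $\SP_{d+2}$. Each level of $(S_p,z,r)$ is built by one right-legging and three rounds of parallel connection; so $(S_p,z,r)$ is a rooted minor of $\SP_{16p+9}$. For $s,d$ odd, replacing each edge of $\SP_s$ by $\SP_d$ gives $\SP_{s+d-1}$. By induction, $Q^{(m)}$, rooted at the ends of its marked edge, is a rooted minor of $\SP_{3+m(16p+8)}$. Hence $\delta_p(\SP_{24p(m+1)})>m$, which proves \ref{conv}.

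Next, $Q^*$ has the following tree-decomposition, indexed by the vertices and edges of the 4-ary tree. The bag of a vertex $x$ is the copy of $Q$ on $zx$, and the bag of an edge $xy$ is the copy of $Q$ on $xy$ together with $z$. In each marked torso, either all virtual edges are parallel or there are only two of them, so the decomposition is inner. Each torso is $Q$ with at most one extra vertex. Thus $\delta_1(Q^*)\le\delta_1(Q)+2$, whatever the value of $p$. So $Q^{(m-1)}$ has $p$-depth at least $m$ and $1$-depth at most $2m-1$. By \ref{conv} with $p=1$, it has no $\SP_{48m}$ minor. This proves \ref{tight}.\bbox

\noindent{\bf Proof of the converses in \ref{OP} and \ref{IP}.}\ \
It suffices to show that $\delta_p^{\rm LI}$ is unbounded on outerplanar graphs and that $\delta_p^{\rm LFO}$ is unbounded on innerplanar graphs.

If $Q$ is outerplanar and the marked edge lies on its outer cycle, then the gadgets for (L) and (I) are outerplanar. So both are minors of some $\OP_d$ with $d\ge3$ odd. This graph is two-connected and outerplanar, and by \ref{gadget} it has larger depth than $Q$.

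For the second statement, let $\mathcal R$ be the class of rooted minors of the graphs $\IP_d$. It is closed under reversal, right-legging and parallel connection, and it contains a triangle. Let $(Q,v,w)\in\mathcal R$ be two-connected, with $v,w$ adjacent. Obtain $Q^\dagger$ from $S_p$ by adding, for each vertex $x$ of the tree, a copy of $Q$ in which $w$ is identified with $x$ and $v$ is made adjacent to $z$. By induction on the height of the tree, $(Q^\dagger,z,r)\in\mathcal R$. Also, $Q^\dagger$ is two-connected, $z,r$ are adjacent, and $Q^\dagger$ contains the gadgets for (L), (F) and (O) as minors. By \ref{gadget} it has larger depth than $Q$. This completes the proofs of \ref{OP} and \ref{IP}.\bbox

\end{document}
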